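\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}
\title{Strong Converses for Quantum Channels with\\ Side Information or Limited Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove exponential strong converses for two quantum communication problems with no known single-letter capacity formula. The first is the transmission of classical and quantum messages over a channel whose i.i.d.\ classical states are known non-causally to the transmitter. The second is the full trade-off between classical communication, quantum communication and entanglement for a memoryless channel, with catalysts of any size. Both results hold for all finite-dimensional channels and allow inputs that are entangled across channel uses. They extend the recent strong converses for the separate classical and quantum capacities of a channel without states. When the receiver also knows the states, we show that causal and non-causal side information give the same trade-off region, and that this region has an exponential strong converse as well.
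\end{abstract}

\section{Introduction}
A strong converse states that outside the capacity region the probability of success tends to zero. For classical channels with states known to the transmitter, the capacity was found by Shannon \cite{Shannon} in the causal case and by Gel'fand and Pinsker \cite{GP} in the non-causal case. The strong converse for the latter is due to Tyagi and Narayan \cite{TN}. Dupuis \cite{Dupuis} initiated the study of quantum channels with transmitter side information. Boche, Cai and N\"otzel \cite{BCN} and Pereg \cite{Pereg} characterized the unassisted classical capacity with non-causal classical states. Their formulas are regularized even when the channel inputs are classical, and the classical converse arguments, which end in a single-letter expression, do not carry over.

A second line of work concerns trade-offs between resources. Shor \cite{Shor} determined the classical capacity with limited entanglement, and Devetak and Shor \cite{DS} the region for simultaneous classical and quantum messages. Hsieh and Wilde \cite{HW,WH} unified these results in the dynamic capacity region, where bits, qubits and ebits may each be consumed or produced. Regularization can be necessary here even for a channel whose unassisted classical capacity is additive \cite{ZZS}. With unlimited entanglement, an exponential strong converse was proved by Gupta and Wilde \cite{GW}.

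The closest earlier results are from 2026. Following the work of Kondra et al.\ \cite{Kondra} on degradable and antidegradable channels, Cheng and Tomamichel \cite{CT} and Beigi and Tomamichel \cite{BT} proved exponential strong converses for the unassisted classical capacity and the quantum capacity of every finite-dimensional channel. Private capacity is treated in \cite{BT,CHT}. These theorems concern one type of message at a time, with neither states nor entanglement assistance. To our knowledge, they leave the following questions open.
\begin{enumerate}
\item {\it Non-causal side information:} Does the strong converse hold for every quantum Gel'fand--Pinsker channel with classical states?
\item {\it Limited entanglement:} Does it hold on the whole boundary of the dynamic capacity region?
\item {\it Informed receivers:} Does it hold for that region when both ends know the states, causally or not?
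\end{enumerate}
Theorems \ref{thm:gp}, \ref{thm:dyn} and \ref{thm:causal} answer all three questions affirmatively.

From \cite{BT} we take a polynomial approximation lemma and the method of projecting the successful part of a code back onto the image of the channel. In our settings the projected vector does not come from a valid encoder. The projection biases the channel states, correlates them with the quantum message, and changes the receiver's share of the entanglement. The new work is to repair these defects at a small cost in rate, and to obtain all the inequalities of a capacity region for a single ensemble.

\section{Background and Channel Model}
All systems are finite dimensional and logarithms are binary. We write $|Z|$ for the dimension of $Z$, $\pi_Z$ for its maximally mixed state, $\Phi$ for a maximally entangled state and $h$ for the binary entropy. For a vector $\xi$, $\xi_Z$ is the marginal of $\ket\xi\bra\xi$ on $Z$. The coherent information is $I(Z\rangle B)=-H(Z|B)$, trace distance is half the trace norm, and $x_+=\max\{x,0\}$.

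The states $S_1,\dots,S_n$ are i.i.d.\ with a positive law $P$ on a finite set $\mathcal S$. In state $s$ the channel is $\N_s:A\to B$, with Stinespring isometry $U_s:A\to B\otimes F$. For a sequence $s\in\mathcal S^n$ the same symbols denote the tensor products. Receiver side information can be included in $B$. Noisy classical side information at the transmitter is covered by averaging the channel given the transmitter's observation.

An $(n,M,K)$ code carries a uniform message $w\in\{1,\dots,M\}$ and a system $R'$ of dimension $K$ that is maximally entangled with a reference $R$. It consists of encoding channels $\mathcal E_{w,s}:R'\to A^n$, $s\in\mathcal S^n$, and a decoding instrument $\{\mathcal D_w\}$ from $B^n$ to $\hat R$. Its success probability is
\[
f=\frac1M\sum_{w,s}P^n(s)\,\bra\Phi\,(\mathcal D_w\circ\N_s\circ\mathcal E_{w,s})(\Phi_{RR'})\,\ket\Phi .
\]
The capacity region $\mathcal C$ consists of the pairs $C,Q\ge0$ for which there are codes with $\liminf\frac1n\log M\ge C$, $\liminf\frac1n\log K\ge Q$ and $f\to1$. It is closed. A region has an \emph{exponential strong converse} if for each point outside it there is $\alpha>0$ such that every sequence of codes with at least those limiting rates has $f\le2^{-\alpha n}$ for large $n$.

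Besides standard entropy inequalities and Uhlmann's theorem, we use the following results.

\begin{enumerate}
\item[(F1)] \cite{Winter} If two states have trace distance at most $t$, their values of $H(B|V)$ differ by at most $2t\log|B|+2$.
\item[(F2)] \cite{ML} For states $\rho,\tau$, we have $D(\rho\|\tau)\ge-2\log\|\sqrt\tau\sqrt\rho\|_1$.
\item[(F3)] \cite{Marton} Any law $\tilde P$ on $\mathcal S^n$ has a coupling with $P^n$ whose expected Hamming distance is at most $\sqrt{nD(\tilde P\|P^n)/2}$.
\item[(F4)] \cite{DS} Fix a channel $\N:A\to B$ and a state $\sum_xp(x)\ket x\bra x\otimes\N(\phi_x)$ on $XZB$, with $\phi_x$ pure on $ZA$. All $C,Q\ge0$ with
\[
Q\le I(Z\rangle BX)_+,\qquad C+Q\le I(X;B)+I(Z\rangle BX)_+
\]
are achievable over $\N$. (This form also uses that a qubit can carry a bit. For nonpositive coherent information it is the Holevo--Schumacher--Westmoreland theorem.)
\item[(F5)] \cite[Section 4]{BT} There is a universal $c\in(0,1]$ with the following property. Let $\Pi=\bigotimes_{i=1}^n\Pi_i$, where $\Pi_i$ is a projector on $B_i\otimes F_i$ and $|B_i|\le d$. Let $\eta=k/n$ for an integer $3\le k\le n/2$, and put
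\[
g(\eta)=h(\eta)+\eta\log(2d^2),\qquad \Delta=n\,g(\eta).
\]
Then there are a probability vector $(\beta_a)$ and contractions $O_a$ on $B^n$ and $O'_a$ on $F^n$ such that
\[
\tilde\Pi=2^{\Delta}\sum_a\beta_a\,O_a\otimes O'_a
\quad\mbox{satisfies}\quad\|\tilde\Pi-\Pi\|\le2^{-c\eta^2n}.
\]
\end{enumerate}

Throughout, $d\ge2$ and $\eta,g,\Delta$ are as in (F5). We consider codes with
\begin{equation}\label{eq:f}
f\ge20n^2\,2^{-c\eta^2n}.
\end{equation}
Set $\ell=\log(20n^2/f)$ and $\lambda=2^{\Delta+2}/f$. Since $h(\eta)\ge2\eta$, we have $\Delta\ge k(3+2\log d)$. Together with (\ref{eq:f}) this gives
\begin{equation}\label{eq:par}
\|\tilde\Pi-\Pi\|\le\frac f{20n^2},\qquad \ell\le\eta^2n\le\frac\Delta5,\qquad\log\lambda\le2\Delta,\qquad4\log d+4\le\Delta .
\end{equation}
By (F1) and the last inequality, we have the following.
\begin{enumerate}
\item[(C)] A difference of two conditional entropies of systems of dimension at most $d^n$ changes by at most $\Delta$ when the state moves by trace distance at most $1/n$. The conditioning systems may have any dimension.
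\end{enumerate}
Let $f_w$ be the success probability given message $w$, and let $\W=\{w:f_w\ge f/2\}$. Then $|\W|\ge fM/2$, so
\begin{equation}\label{eq:W}
\log|\W|\ge\log M-\Delta .
\end{equation}
From now on $W$ is a classical register that is uniform on $\W$. Entropies for a family of vectors $(\theta_w)$ refer to the state $\frac1{|\W|}\sum_w\ket w\bra w\otimes\ket{\theta_w}\bra{\theta_w}$. We also use the elementary bound
\begin{equation}\label{eq:norm}
\big\|\,u/\|u\|-v/\|v\|\,\big\|\le2\|u-v\|/\|u\| .
\end{equation}

\section{Genie Bits and Superpositions}
Side information given to a receiver is worth no more than its entropy, as in the genie bound of Jafar \cite[Theorem 2]{Jafar}. We need the standard quantum form of this inequality.

\begin{lemma}\label{lem:genie}
If $G$ is classical, then $I(V;BG|X)\le I(V;B|X)+H(G)$. For arbitrary $G$ the same holds with $2\log|G|$ in place of $H(G)$.
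\end{lemma}
\proof The difference of the two informations is $H(G|BX)-H(G|VBX)$. The first term is at most $H(G)$. The second is at least $0$ for classical $G$, and at least $-\log|G|$ in general.\hfill\QED

The next lemma treats a coherent sum of local disturbances of a decoded vector. It is a version of the one-shot argument in \cite{BT}. It gives two inequalities for the same ensemble, and it allows a message-dependent filter $\Omega_w$, which we will need in Section \ref{sec:dyn}.

\begin{lemma}\label{lem:sup}
Let $0\le\Lambda_w\le I$, $w\in\W$, be operators on $ZY$ with $\sum_w\tr[\Lambda_w(\pi_Z\otimes\sigma)]\le\kappa^{-2}$ for all states $\sigma$ on $Y$. Let $\psi_w$ and $\theta_w$ be unit vectors on $ZYY'$ with
\[
\theta_w=\lambda_w\sum_a\beta_a\,(\Omega_w\otimes O_a\otimes O'_a)\,\Lambda_w\psi_w,\qquad0<\lambda_w\le\lambda,
\]
where $(\beta_a)$ is a probability vector and $\Omega_w,O_a,O'_a$ are contractions on $Z,Y,Y'$. Then, for the family $(\theta_w)$,
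\begin{eqnarray}
\log|Z|+H(Y)-H(ZY|W)&\ge&\log|\W|+2\log(\kappa/\lambda),\label{eq:sup1}\\
\log|Z|+H(Y|W)-H(ZY|W)&\ge&2\log(\kappa/\lambda).\label{eq:sup2}
\end{eqnarray}
\end{lemma}
\proof Regard a vector $\xi$ as a matrix $\Xi$ with rows indexed by $ZY$ and columns by $Y'$. For a state $\sigma$ on $Y$, define the seminorm
\[
\nu_\sigma(\xi)=\|(\pi_Z\otimes\sigma)^{1/2}\,\Xi\|_1=\|(\pi_Z\otimes\sigma)^{1/2}\,\xi_{ZY}^{1/2}\|_1 .
\]
A contraction on $Y'$ multiplies $\Xi$ on the right, and a contraction on $Z$ commutes with $\pi_Z\otimes\sigma$. Neither increases $\nu_\sigma$. The inequalities $\|AB\|_1\le\|A\|_2\|B\|_2$ and $\Lambda_w^2\le\Lambda_w$, followed by concavity of the square root, give
\[
\nu_\sigma(\theta_w)\le\lambda\sum_a\beta_a\sqrt{\tr[\Lambda_w(\pi_Z\otimes O_a^\dagger\sigma O_a)]}\le\lambda\sqrt{\tr[\Lambda_w(\pi_Z\otimes\sigma')]},
\]
where $\sigma'=\sum_a\beta_aO_a^\dagger\sigma O_a$. This operator is positive, has trace at most one and does not depend on $w$. Hence
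\begin{equation}\label{eq:sum}
\sum_w\nu_\sigma(\theta_w)^2\le\lambda^2/\kappa^2\qquad\mbox{for every }\sigma .
\end{equation}
By (F2), $D((\theta_w)_{ZY}\|\pi_Z\otimes\sigma)\ge-\log\nu_\sigma(\theta_w)^2$. Take $\sigma$ to be the average of the $(\theta_w)_Y$ and average over $w$. The left side becomes that of (\ref{eq:sup1}), and convexity of $-\log$ with (\ref{eq:sum}) proves (\ref{eq:sup1}). For (\ref{eq:sup2}), take $\sigma=(\theta_w)_Y$ separately for each $w$, keep only that term of (\ref{eq:sum}), and average.\hfill\QED

\section{The Strong Converse with Non-Causal Side Information}
\begin{theorem}\label{thm:gp}
Let $|B|\le d$. If an $(n,M,K)$ code with non-causal side information satisfies (\ref{eq:f}), then
\[
\Big(\big(\tfrac1n\log M-21g(\eta)\big)_+,\ \big(\tfrac1n\log K-21g(\eta)\big)_+\Big)\in\mathcal C .
\]
Consequently $\mathcal C$ has an exponential strong converse.
\end{theorem}
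The loss does not depend on the input dimension, the state alphabet or the state law.

\proof We construct a sequence of states on $WRB^n$, the last of which is produced by a valid encoder. Say that a state has \emph{loss} $x$ if
\[
I(RW;B^n)\ge\log M+2\log K-x\quad\mbox{and}\quad I(R;B^n|W)\ge2\log K-x .
\]

{\it [Projection]} Dilate the encoders to isometries $V_{w,s}:R'\to A^nF_0$, and put
\[
\psi_{w,s}=U_sV_{w,s}\ket\Phi,\qquad\psi_w=\sum_s\sqrt{P^n(s)}\,\ket s_{S^n}\otimes\psi_{w,s},\qquad\Lambda_w=\mathcal D_w^\dagger(\Phi_{R\hat R}).
\]
Then $0\le\Lambda_w\le I$ acts on $RB^n$ and $\bra{\psi_w}\Lambda_w\ket{\psi_w}=f_w$. For any state $\sigma$ on $B^n$,
\[
\sum_{w=1}^M\tr[\Lambda_w(\pi_R\otimes\sigma)]=\sum_{w=1}^M\tr\mathcal D_w(\sigma)/K^2=K^{-2}.
\]
Apply (F5) to $\Pi_i=\sum_{s\in\mathcal S}\ket s\bra s\otimes U_sU_s^\dagger$, acting on $B_i\otimes(F_iS_i)$. Since $\Pi$ is block diagonal in $s$, we may replace each $O'_a$ by its block diagonal part. This preserves all the conclusions of (F5).

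For $w\in\W$ we have $\Pi\psi_w=\psi_w$, so $\|\Pi\Lambda_w\psi_w\|\ge f_w\ge f/2$. By (\ref{eq:par}), $\|\tilde\Pi\Lambda_w\psi_w\|\ge f/4$. Let $\chi_w$ and $\theta_w$ be the normalizations of $\Pi\Lambda_w\psi_w$ and $\tilde\Pi\Lambda_w\psi_w$. By (\ref{eq:norm}),
\begin{equation}\label{eq:close}
\|\chi_w-\theta_w\|\le\epsilon:=\frac1{5n^2}.
\end{equation}

Write $\theta_w=\sum_s\ket s\otimes\theta_{w,s}$. We claim that
\begin{equation}\label{eq:dom}
(\theta_{w,s})_R\le\lambda^2P^n(s)\,\pi_R .
\end{equation}
Indeed, dilate $\mathcal D_w$ to a contraction $T:B^n\to\hat RB'$. Then $\Lambda_w\psi_{w,s}=T^\dagger(\ket\Phi_{R\hat R}\otimes\gamma)$ for a vector $\gamma$ of norm at most one. A contraction on the other systems can only decrease the marginal on $R$. So each vector $v_a=(O_a\otimes\bra sO'_a\ket s)\Lambda_w\psi_{w,s}$ has $(v_a)_R\le\pi_R$. For $v=\sum_a\beta_av_a$, Cauchy--Schwarz gives $\ket v\bra v\le\sum_a\beta_a\ket{v_a}\bra{v_a}$. As $\theta_{w,s}=\lambda_w\sqrt{P^n(s)}\,v$ with $\lambda_w\le\lambda$, the claim follows.

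Summing (\ref{eq:dom}) over $s$ gives $H(R|W)_\theta\ge\log K-2\log\lambda$. Lemma \ref{lem:sup}, with $Z=R$, $Y=B^n$, $\kappa=K$ and $\Omega_w=I$, now yields
\[
I(RW;B^n)_\theta\ge\log|\W|+2\log K-4\log\lambda,\qquad I(R;B^n|W)_\theta\ge2\log K-4\log\lambda .
\]
By (\ref{eq:par}) and (\ref{eq:W}), the family $(\theta_w)$ has loss $9\Delta$. By (C), the family $(\chi_w)$ has loss $10\Delta$.

Since $\chi_w$ lies in the range of $\Pi$, there are unit vectors $\phi_{w,s}$ on $RA^nF_0$ with
\begin{equation}\label{eq:tilt}
\chi_w=\sum_s\sqrt{\tilde P_w(s)}\,\ket s\otimes U_s\phi_{w,s},\qquad\tilde P_w(s)\le\frac4{f^2}P^n(s).
\end{equation}
The bound holds because $\Pi\Lambda_w$ is a contraction that is block diagonal in $s$. Two defects remain. The marginal $(\phi_{w,s})_R$ need not be $\pi_R$, and $\tilde P_w$ need not be $P^n$.

{\it [Restoring the reference]} Let $J=\lceil\lambda^4/\epsilon^2\rceil$, so that $\log J\le4\log\lambda+2\ell\le9\Delta$. For unitaries $X_{w,1},\dots,X_{w,J}$ on $R$, put $\mathcal T_w(\rho)=\frac1J\sum_jX_{w,j}\rho X_{w,j}^\dagger$. By (\ref{eq:dom}) and Lemma \ref{lem:cover} in the Appendix, they can be chosen so that
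\[
\sum_s\big\|\mathcal T_w((\theta_{w,s})_R)-\|\theta_{w,s}\|^2\pi_R\big\|_1\le\lambda^2/\sqrt J\le\epsilon .
\]
By (\ref{eq:close}), $\sum_s\|(\theta_{w,s})_R-\tilde P_w(s)(\phi_{w,s})_R\|_1\le2\epsilon$. The map $\rho\mapsto\mathcal T_w(\rho)-(\tr\rho)\pi_R$ at most doubles the trace norm. Hence the states $\rho_{w,s}=\mathcal T_w((\phi_{w,s})_{RA^n})$ satisfy
\[
\sum_s\tilde P_w(s)\,t_{w,s}\le5\epsilon,\qquad\mbox{where }t_{w,s}=\|(\rho_{w,s})_R-\pi_R\|_1 .
\]
Use $\rho_{w,s}$ as the input in place of $\phi_{w,s}$, and let a genie give the receiver the uniform index $j$. Given $j$, the new state differs from the old one by a unitary on $R$ controlled by $W$, which changes neither information. By Lemma \ref{lem:genie}, removing the genie costs at most $\log J$. The loss is now $19\Delta$.

By Uhlmann's theorem and the Fuchs--van de Graaf inequalities, there is a state $\rho'_{w,s}$ on $RA^n$ with marginal exactly $\pi_R$, at trace distance at most $\sqrt{t_{w,s}}$ from $\rho_{w,s}$. The average distance is at most $\sqrt{5\epsilon}=1/n$. Having marginal $\pi_R$, this state equals $\mathcal E'_{w,s}(\Phi_{RR'})$ for some channel $\mathcal E'_{w,s}$. By (C), the family of outputs
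\begin{equation}\label{eq:ideal}
\sum_s\tilde P_w(s)\,(\N_s\circ\mathcal E'_{w,s})(\Phi_{RR'})
\end{equation}
has loss $20\Delta$.

{\it [Restoring the state law]} By (\ref{eq:tilt}), $D(\tilde P_w\|P^n)\le2\ell$. By (F3) and (\ref{eq:par}), for each $w$ there is a coupling of $S^n\sim P^n$ and $\tilde S^n\sim\tilde P_w$ such that the set $G=\{i:S_i\ne\tilde S_i\}$ has expected size at most $\sqrt{n\ell}\le\eta n$. Therefore $H(G)\le nh(\eta)$.

The new encoder observes $w$ and $S^n$, draws $\tilde S^n$ from this coupling, and applies $\mathcal E'_{w,\tilde S^n}$. Let $B^n$ be the output of the true channel $\N_{S^n}$. Let $\tilde B^n$ be the output in a second experiment where $\N_{\tilde S^n}$ acts instead, which gives (\ref{eq:ideal}). The two channels agree outside $G$, so the states on $WRGB_{G^c}$ and $WRG\tilde B_{G^c}$ are equal. Both parts of Lemma \ref{lem:genie} now apply, the quantum part separately for each value of $G$:
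\begin{eqnarray*}
I(RW;\tilde B^n)&\le&I(RW;\tilde B^nG)\\
&\le&I(RW;\tilde B_{G^c}G)+2\eta n\log d\\
&\le&I(RW;B^nG)+2\eta n\log d\\
&\le&I(RW;B^n)+nh(\eta)+2\eta n\log d\ \le\ I(RW;B^n)+\Delta .
\end{eqnarray*}
The same chain holds for $I(R;\,\cdot\,|W)$. Thus a valid encoder for the true channel has loss $21\Delta$.

{\it [Coding]} This encoder, followed by the $n$ channel uses, is a channel without states from $(w,R')$ to $B^n$. Its uses on disjoint blocks are memoryless. Since $H(R|W)=\log K$ exactly,
\[
I(R\rangle B^nW)\ge\log K-21\Delta,\qquad I(W;B^n)+I(R\rangle B^nW)\ge\log M+\log K-21\Delta .
\]
For $a,b,x\ge0$ we have $(a-x)_++(b-x)_+\le(a+b-x)_+$. So (F4) proves the first assertion.

Finally, let $(C,Q)\notin\mathcal C$. Choose $\gamma>0$ with $((C-2\gamma)_+,(Q-2\gamma)_+)\notin\mathcal C$, and $\eta_0\in(0,\frac12]$ with $21g(\eta_0)\le\gamma$. Put $\eta=\lfloor\eta_0n\rfloor/n$. For large $n$, a code with rates at least $C-\gamma$ and $Q-\gamma$ must violate (\ref{eq:f}). Any $0<\alpha<c\eta_0^2$ is therefore a valid exponent.\hfill\QED

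The cases $K=1$ and $M=1$ are the strong converses for the classical and the quantum capacity. For fixed $f>0$ we may take $\eta=O(\sqrt{(\log n)/n})$. A code can then exceed either capacity by at most $O(\sqrt n\log^{3/2}n)$ bits or qubits per block.

\subsection{Example: Quantum Memory with Defects}
Suppose each cell of a qubit memory is stuck at $\ket0$ with probability $p$, and otherwise suffers depolarizing noise. The writer knows which cells are stuck and the reader does not. Revealing the defects to the reader reduces the problem to a channel without states, but the resulting strong converse is at the capacity of the better informed system. Theorem \ref{thm:gp} places the threshold at the quantum capacity of the actual memory, although we have no single-letter expression for that number.

\section{The Strong Converse with Limited Entanglement}\label{sec:dyn}
We now consider a product channel $\N_1\otimes\cdots\otimes\N_n$ without states. A \emph{dynamic code} consumes three noiseless resources:
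\begin{itemize}
\item a classical register $L$ with $M_0$ values, sent to the receiver;
\item a quantum register $A_0$ of dimension $K_0$, sent to the receiver;
\item a maximally entangled state of Schmidt rank $N_0$ on $T_0'T_0$, with $T_0$ at the receiver.
\end{itemize}
It aims to convey a uniform message $w$ with $M_1$ values and a system $R'$ of dimension $K_1$, and to create a maximally entangled state of rank $N_1$ on $T_1\hat T_1$. For each $w$ the encoder is an instrument from $R'T_0'$ to $A^nA_0T_1$ with outcome $l$. For each $l$ the decoder is an instrument $\{\mathcal D_{w|l}\}_w$ from $B^nA_0T_0$ to $\hat R\hat T_1$. The success probability $f$ is the probability that $w$ is decoded correctly and the test $\Phi_{R\hat R}\otimes\Phi_{T_1\hat T_1}$ is passed. The net rates are
\[
C=\frac1n\log\frac{M_1}{M_0},\qquad Q=\frac1n\log\frac{K_1}{K_0},\qquad E=\frac1n\log\frac{N_1}{N_0},
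\]
and may have either sign. Equation (\ref{eq:W}) holds with $M=M_1$.

The dynamic capacity region $\mathcal R(\N)\subset\mathbb R^3$ is defined from codes for $\N^{\otimes n}$ in the same way as $\mathcal C$. It is closed, and decreasing a coordinate keeps a point inside it. We use the direct part of the dynamic capacity theorem.
\begin{enumerate}
\item[(F6)] \cite{HW,WH} For a state as in (F4), $\mathcal R(\N)$ contains every triple with
\[
C+2Q\le I(ZX;B),\quad Q+E\le I(Z\rangle BX),\quad C+Q+E\le I(X;B)+I(Z\rangle BX).
\]
\end{enumerate}

\begin{theorem}\label{thm:dyn}
Suppose the output and the environment of each $\N_i$ have dimension at most $d$. If a dynamic code with net rates $(C,Q,E)$ satisfies (\ref{eq:f}), then
\[
n\,\big(C-7g(\eta),\ Q,\ E-7g(\eta)\big)\in\mathcal R(\N_1\otimes\cdots\otimes\N_n).
\]
Consequently $\mathcal R(\N)$ has an exponential strong converse for every channel $\N$. No bound on $M_0$, $K_0$ or $N_0$ is required.
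\end{theorem}

\proof Put $Z_0=RT_0$, $Z=Z_0T_1A_0$ and $Y=B^nL$. Let $U$ be the product Stinespring isometry, $\Pi=UU^\dagger$, and $\tilde\Pi$ as in (F5). Let $V_{w,l,j}$ be Kraus operators of the encoder for outcome $l$. Define
\begin{eqnarray*}
\psi_w&=&\sum_{l,j}\ket l_L\ket l_{L'}\ket j_J\otimes UV_{w,l,j}\ket\Phi_{RR'}\ket\Phi_{T_0T_0'},\\
\Lambda_w&=&\sum_l\ket l\bra l_L\otimes\mathcal D_{w|l}^\dagger(\Phi_{R\hat R}\otimes\Phi_{T_1\hat T_1}).
\end{eqnarray*}
Then $\Pi\psi_w=\psi_w$ and $\bra{\psi_w}\Lambda_w\ket{\psi_w}=f_w$. The encoder does not act on $Z_0$, so $(\psi_w)_{Z_0}=\pi_{Z_0}$. In the state $\pi_Z\otimes\sigma_Y$, the system $RT_1$ is maximally mixed and independent of the decoder's input. Hence $\sum_w\tr[\Lambda_w(\pi_Z\otimes\sigma)]\le(K_1N_1)^{-2}$.

{\it [Filtering]} For $w\in\W$ let $v_w=\tilde\Pi\Lambda_w\psi_w$. By (\ref{eq:par}), $\|v_w\|\le2$ and $|\langle\psi_w|v_w\rangle|\ge3f/8$. The marginal $(v_w)_{Z_0}$ may have large eigenvalues, which we remove. Put $t=(32/f)^2$, and let $\Omega_w$ be the spectral projector of $(v_w)_{Z_0}$ for the eigenvalues at most $t/|Z_0|$. The rank of $I-\Omega_w$ is at most $4|Z_0|/t$. Because $(\psi_w)_{Z_0}$ is maximally mixed, $\|(I-\Omega_w)\psi_w\|\le2/\sqrt t$. Thus
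\[
\|\Omega_wv_w\|\ge|\bra{\psi_w}\Omega_w\ket{v_w}|\ge\frac{3f}8-\frac4{\sqrt t}=\frac f4 .
\]
Let $\theta_w$ and $\chi_w$ be the normalizations of $\Omega_wv_w$ and $\Omega_w\Pi\Lambda_w\psi_w$. By (\ref{eq:par}) and (\ref{eq:norm}), the second vector is nonzero and $\|\theta_w-\chi_w\|\le1/n$. Moreover $(\theta_w)_{Z_0}\le(128/f^2)^2\pi_{Z_0}$, so
\begin{equation}\label{eq:flat}
H(Z_0|W)_\theta\ge\log(K_1N_0)-4\ell\ge\log(K_1N_0)-\Delta .
\end{equation}

Both $\theta_w$ and $\chi_w$ retain the form $\sum_{l,j}\ket l\ket l\ket j\otimes\xi_{l,j}$, with $\xi_{l,j}$ on $ZB^nF^n$. Discard $L'$, measure $J$, and set $X=WLJ$. In both families $X$ is then classical, and the state on $ZB^nF^n$ given $X$ is pure.

{\it [The three inequalities]} In this step all entropies refer to $(\theta_w)$. Lemma \ref{lem:sup} applies with $\kappa=K_1N_1$, and $2\log\kappa-\log|Z|=n(Q+E)$. Use $H(B^nL)\le H(B^n)+\log M_0$, (\ref{eq:par}) and (\ref{eq:W}). Then (\ref{eq:sup1}) and (\ref{eq:sup2}) give
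\begin{eqnarray}
H(B^n)-H(ZB^n|WL)-H(L|W)&\ge&n(C+Q+E)-5\Delta,\label{eq:d1}\\
I(Z\rangle B^nWL)&\ge&n(Q+E)-4\Delta.\label{eq:d2}
\end{eqnarray}
Since $L$ is classical, the Araki--Lieb inequality and (\ref{eq:flat}) give
\[
H(ZL|W)\ge H(Z|W)\ge H(Z_0|W)-\log(N_1K_0)\ge n(Q-E)-\Delta .
\]
Adding this to (\ref{eq:d1}), we obtain
\begin{equation}\label{eq:d3}
I(ZWL;B^n)\ge n(C+2Q)-6\Delta .
\end{equation}
Drop the term $-H(L|W)\le0$ from (\ref{eq:d1}). By strong subadditivity, replacing $WL$ by $X$ does not decrease any of the three left sides. Purity gives $H(ZB^n|X)=H(F^n|X)$. Therefore
\begin{eqnarray*}
I(ZX;B^n)=H(B^n)-H(B^n|ZX)&\ge&n(C+2Q)-6\Delta,\\
I(Z\rangle B^nX)=H(B^n|X)-H(F^n|X)&\ge&n(Q+E)-6\Delta,\\
I(X;B^n)+I(Z\rangle B^nX)=H(B^n)-H(F^n|X)&\ge&n(C+Q+E)-6\Delta .
\end{eqnarray*}

{\it [Returning to the channel]} The three equalities above hold for $(\chi_w)$ as well. In the middle expressions the registers of unbounded size occur only in the conditioning. By (C), the inequalities hold for $(\chi_w)$ with $7\Delta$ in place of $6\Delta$. As $\Omega_w$ commutes with $\Pi$, each conditional state of this family is $U$ applied to a pure state on $ZA^n$. So (F6) applies and proves the first assertion.

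For $\N_1=\cdots=\N_n=\N$ it follows that $(C-7g(\eta),Q,E-7g(\eta))\in\mathcal R(\N)$. Given a point outside $\mathcal R(\N)$, choose $\gamma>0$ so that it stays outside when each coordinate is decreased by $2\gamma$. Then conclude as in Theorem \ref{thm:gp}, with $7g(\eta_0)\le\gamma$.\hfill\QED

The section $Q=0$, $E\le0$ of the region is Shor's problem of classical communication with limited entanglement \cite{Shor,HW}. Theorem \ref{thm:dyn} thus gives a strong converse at every entanglement rate between the two extremes treated in \cite{CT,BT} and \cite{GW}.

\section{Causal Side Information with an Informed Receiver}
We return to channels with states, and now let the decoder depend on $S^n$. An encoder is \emph{causal} if it releases $A_i$ before it learns $S_{i+1}$. Let $\mathcal R^{\rm c}\subset\mathcal R^{\rm nc}$ be the dynamic capacity regions for causal and non-causal encoders. For classical channels with an informed receiver the two capacities are equal \cite[Theorem 1]{Jafar}. The multiplexing scheme of Goldsmith and Varaiya \cite{GV} lets us extend this equality, with a strong converse.

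\begin{theorem}\label{thm:causal}
If the receiver knows the states, then $\mathcal R^{\rm c}=\mathcal R^{\rm nc}$. This region has an exponential strong converse, even against non-causal encoders.
\end{theorem}
\proof Let $d$ bound the output and environment dimensions of all $\N_s$. Fix $\tau>0$ and put $p=\min_sP(s)$. Call a state sequence typical if each letter $s$ occurs at most $(1+\tau)nP(s)$ times. By Hoeffding's inequality, the other sequences have total probability at most $|\mathcal S|e^{-2\tau^2p^2n}$. Suppose a non-causal code with net rates $(C,Q,E)$ has
\begin{equation}\label{eq:f2}
f\ge|\mathcal S|e^{-2\tau^2p^2n}+20n^2\,2^{-c\eta^2n}.
\end{equation}
Then its success probability given some typical sequence $(s_1,\dots,s_n)$ satisfies (\ref{eq:f}). Put $\mathcal M=\N_{s_1}\otimes\cdots\otimes\N_{s_n}$. By Theorem \ref{thm:dyn}, $n(C-7g(\eta),Q,E-7g(\eta))\in\mathcal R(\mathcal M)$.

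A causal transmitter can simulate $m$ uses of $\mathcal M$ with $\lceil(1+2\tau)nm\rceil$ channel uses. It prepares all the inputs in advance and places those meant for $\N_s$ in queue $s$. At time $i$ it sends the next system in queue $S_i$, or a dummy if that queue is empty. The receiver knows the states and restores the order. By the law of large numbers, all queues are emptied with probability tending to one as $m\to\infty$. Hence
\[
\frac1{1+2\tau}\big(C-7g(\eta),\ Q,\ E-7g(\eta)\big)\in\mathcal R^{\rm c}.
\]
Now take a point outside the closed set $\mathcal R^{\rm c}$, and a sequence of non-causal codes with at least those limiting rates. For small enough $\tau$ and $\eta_0$, with $\eta=\lfloor\eta_0n\rfloor/n$, the last inclusion is false for all large $n$. So (\ref{eq:f2}) fails, and $f$ decays exponentially. In particular the point is outside $\mathcal R^{\rm nc}$.\hfill\QED

\section{Conclusion}
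The capacity region is a sharp threshold for every finite-dimensional quantum channel with non-causal classical state information. The same is true of the dynamic capacity region of every memoryless channel. In both cases a code whose success probability decays subexponentially yields reliable codes with asymptotically the same rates, so no single-letter formula is needed.

Three cases are not settled here. The first is side information that is itself quantum, as in the general model of \cite{Dupuis}. The second is limited entanglement together with states that the receiver does not know. There the filter $\Omega_w$ would have to depend on the states, which Lemma \ref{lem:sup} does not allow. The third is causal encoding with entangled inputs and an uninformed receiver, since the projection step need not preserve causality.

\appendix
\section*{Appendix}
\section{A Covering Lemma}
The following is a standard second moment estimate.
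\begin{lemma}\label{lem:cover}
Let $\rho_s$ be finitely many operators on a system $R$ of dimension $K$, with $0\le\rho_s\le b_s\pi_R$. For every $J\ge1$ there are unitaries $X_1,\dots,X_J$ such that
\[
\sum_s\Big\|\frac1J\sum_{j=1}^JX_j\rho_sX_j^\dagger-(\tr\rho_s)\pi_R\Big\|_1\le\frac1{\sqrt J}\sum_sb_s .
\]
\end{lemma}
\proof Choose the $X_j$ independently and uniformly among the $K^2$ Weyl operators. Each $X_j\rho_sX_j^\dagger$ has mean $(\tr\rho_s)\pi_R$. By independence, the $s$th difference has expected squared Hilbert--Schmidt norm at most $\tr(\rho_s^2)/J\le b_s^2/(KJ)$. Since $\|\cdot\|_1\le\sqrt K\|\cdot\|_2$, its expected trace norm is at most $b_s/\sqrt J$. Sum over $s$ and fix a choice that does not exceed the mean.\hfill\QED

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``Channels with side information at the transmitter,'' {\em IBM J. Res. Develop.}, vol.~2, pp.~289--293, 1958.
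\bibitem{GP} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' {\em Probl. Control Inform. Theory}, vol.~9, pp.~19--31, 1980.
\bibitem{TN} H.~Tyagi and P.~Narayan, ``The Gelfand--Pinsker channel: Strong converse and upper bound for the reliability function,'' in {\em Proc. IEEE Int. Symp. Inform. Theory}, 2009.
\bibitem{Dupuis} F.~Dupuis, ``The capacity of quantum channels with side information at the transmitter,'' in {\em Proc. IEEE Int. Symp. Inform. Theory}, 2009.
\bibitem{BCN} H.~Boche, N.~Cai, and J.~N\"otzel, ``The classical-quantum channel with random state parameters known to the sender,'' {\em J. Phys. A}, vol.~49, 195302, 2016.
\bibitem{Pereg} U.~Pereg, ``Communication over quantum channels with parameter estimation,'' {\em IEEE Trans. Inform. Theory}, vol.~68, 2022.
\bibitem{Shor} P.~W. Shor, ``The classical capacity achievable by a quantum channel assisted by limited entanglement,'' {\em Quantum Inf. Comput.}, vol.~4, 2004.
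\bibitem{DS} I.~Devetak and P.~W. Shor, ``The capacity of a quantum channel for simultaneous transmission of classical and quantum information,'' {\em Commun. Math. Phys.}, vol.~256, pp.~287--303, 2005.
\bibitem{HW} M.-H. Hsieh and M.~M. Wilde, ``Trading classical communication, quantum communication, and entanglement in quantum Shannon theory,'' {\em IEEE Trans. Inform. Theory}, vol.~56, pp.~4705--4730, 2010.
\bibitem{WH} M.~M. Wilde and M.-H. Hsieh, ``The quantum dynamic capacity formula of a quantum channel,'' {\em Quantum Inf. Process.}, vol.~11, pp.~1431--1463, 2012.
\bibitem{ZZS} E.~Y. Zhu, Q.~Zhuang, and P.~W. Shor, ``Superadditivity of the classical capacity with limited entanglement assistance,'' {\em Phys. Rev. Lett.}, vol.~119, 040503, 2017.
\bibitem{GW} M.~K. Gupta and M.~M. Wilde, ``Multiplicativity of completely bounded $p$-norms implies a strong converse for entanglement-assisted capacity,'' {\em Commun. Math. Phys.}, vol.~334, pp.~867--887, 2015.
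\bibitem{Kondra} T.~V. Kondra, R.~Brinster, H.~Kampermann, D.~Bru{\ss}, and N.~Wyderka, ``Sharp quantum capacity thresholds: Exponential strong converses for degradable and antidegradable channels,'' arXiv:2608.01308, 2026.
\bibitem{CT} H.-C. Cheng and M.~Tomamichel, ``No information transmission through quantum channels above capacity,'' arXiv:2609.08998, 2026.
\bibitem{BT} S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.
\bibitem{CHT} H.-C. Cheng, C.~Hirche, and M.~Tomamichel, ``The exact strong converse exponent for private communication over quantum channels,'' arXiv:2609.38144, 2026.
\bibitem{Winter} A.~Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' {\em Commun. Math. Phys.}, vol.~347, pp.~291--313, 2016.
\bibitem{ML} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel, ``On quantum R\'enyi entropies: A new generalization and some properties,'' {\em J. Math. Phys.}, vol.~54, 122203, 2013.
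\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' {\em IEEE Trans. Inform. Theory}, vol.~32, pp.~445--446, 1986.
\bibitem{Jafar} S.~A. Jafar, ``Capacity with causal and noncausal side information: A unified view,'' {\em IEEE Trans. Inform. Theory}, vol.~52, pp.~5468--5474, 2006.
\bibitem{GV} A.~J. Goldsmith and P.~P. Varaiya, ``Capacity of fading channels with channel side information,'' {\em IEEE Trans. Inform. Theory}, vol.~43, pp.~1986--1992, 1997.
\end{thebibliography}
\end{document}
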